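\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\cf{\operatorname{cf}}
\newcommand\ord{\operatorname{ord}}
\newcommand\ult{\operatorname{ult}}
\newcommand\range{\operatorname{range}}
\newcommand\bk{\bar\kappa}
\newcommand\bK{\overline K}
\newcommand\cH{\mathcal H}
\newcommand\rest{{\restriction}}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem*{unnumthm}{Theorem}
\theoremstyle{remark}
\newtheorem{quest}{Question}

\begin{document}
\title{Counting Indiscernible Sequences, and\\
the Gitik--Mitchell Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the following theorem of Gitik and Mitchell,
in which $K$ is the core model below a sharp for a strong cardinal.
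\begin{unnumthm}
Let $\kappa$ be a singular strong limit cardinal, and let
$\kappa^+<\lambda\le2^\kappa$, where $\lambda$ does not succeed a
cardinal of cofinality at most $\kappa$. Then $o(\kappa)\ge\lambda$ in
$K$, unless $\cf(\kappa)=\omega$ and for every $n$ there are cofinally
many $\alpha<\kappa$ with $o(\alpha)\ge\alpha^{+n}$.
\end{unnumthm}
We also prove their refinement $o(\kappa)\ge\lambda+\cf(\kappa)$ for
$\cf(\kappa)>\omega_1$, apart from one boundary case which their
argument does not treat either. The proof uses a single covering set,
a rank computation and a counting argument.
\end{abstract}

The covering lemma describes a small subset of a singular cardinal
$\kappa$ by a function from the core model and a system of
indiscernibles. One can therefore bound $2^\kappa$ by counting
sequences of indiscernibles. Mitchell \cite{M92} and Gitik \cite{G91}
did this for sequences of measures, and Gitik and Mitchell \cite{GM}
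for nonoverlapping extenders. Our aim is a simpler proof of the main
theorem of \cite{GM}. As in that paper, we assume that there is no sharp
for a model with a strong cardinal, and $o(\alpha)$ and $\alpha^{+n}$
are computed in $K$.

\begin{main}\label{main}
Let $\kappa$ be a strong limit cardinal of cofinality $\delta<\kappa$.
Let $\lambda$ be a cardinal with $\kappa^+<\lambda\le2^\kappa$ which is
not the successor of a cardinal of cofinality at most $\kappa$.
\begin{enumerate}
\item If $\delta>\omega_1$ then $o(\kappa)\ge\lambda+\delta$, except
possibly when $\cf(\lambda)=\delta$ and $2^\kappa=\lambda^+$.
\item If $\delta\ge\omega_1$ then $o(\kappa)\ge\lambda$.
\item If $\delta=\omega$ then either $o(\kappa)\ge\lambda$, or
$\{\alpha<\kappa:o(\alpha)\ge\alpha^{+n}\}$ is cofinal in $\kappa$ for
every $n<\omega$.
\end{enumerate}
\end{main}

The exception in clause~(1) is the one point at which we fall short of
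the statement printed in \cite{GM}: in that case we obtain only
$o(\kappa)\ge\lambda$. The proof in \cite{GM} does not reach this case,
since it passes through a lemma in which $\lambda=2^\kappa$ is regular.
We expect the stronger inequality to fail there; see section~4.

Several ideas come from \cite{GM} and its predecessors. These are the use
of Shelah's scale, the reconstruction of an extender from its
indiscernibles, the passage from a member $b$ of the scale to a smaller
cardinal $\sigma(b)$, and the use of limit points of cofinality
$\omega_1$. We prove everything of this kind that we need, and quote no
result of \cite{GM}. The simplification has three parts.

First, we never compare two covering sets, and we need no theory of
accumulation points. Second, the game of Gitik \cite{G93} which
identifies indiscernibles is replaced by the observation that an
isomorphism preserves the Galvin--Hajnal rank \cite{GH}. For
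$\delta>\omega$ the theorem then follows from the absence of an infinite
descending sequence $b>\sigma(b)>\sigma^2(b)>\cdots$.

Third, for $\delta=\omega$ we finish with the pigeonhole principle.
This replaces the least upper bounds, the Erd\H os--Rado argument, the
table of cofinalities and the final induction of \cite{GM}. The added
ingredient is lemma~\ref{ladder}, a fragment of Jensen's proof of
square \cite{J}. The final induction of \cite{GM} also uses a bound
$b\le\gamma_b^{+k}$, where $\lambda=\kappa^{+(k+1)}$, which we were able
to verify only for large $k$. No such bound is needed here.

Section~1 lists the standard facts we use. Section~2 shows that the
covering set can define its own sequences of indiscernibles, and
section~3 proves the theorem. Section~4 discusses the boundary case.

\section{Introduction and Notation}

\subsection{Extenders and the Core Model}

We use the presentation of $K$ in \cite[chapter~8]{Z} and \cite{Cox},
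in which comparisons are linear. We write $M|\nu$ for the $\nu$th level
of $M$ without its last extender, and $M\|\nu$ for the level with it. An
ordinal is \emph{closed} if it is primitive recursively closed. Besides
the GCH and the basic fine structure of $K$, we use the following
standard facts \cite{Z,Cox,MH}.
\begin{itemize}
\item[(K1)] In any mouse, the indices of the total extenders with
critical point $\alpha$ form an initial segment of the closed ordinals
$\ge\alpha^+$. Their order type is $o(\alpha)$. We write $O(\alpha)$ for
the least closed ordinal $\ge\alpha^+$ which is not such an index. The
extender with index $\nu$ has length $\nu$. Its ultrapower agrees with
the mouse below $\nu$ and satisfies $O(\alpha)=\nu$.
\item[(K2)] If a mouse has a total extender with critical point
$\alpha$, then it satisfies $O(\beta)<\alpha$ for all $\beta<\alpha$.
\item[(K3)] There is no total extender $F$ on $K$ with critical point
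$\alpha$ such that $(K|O(\alpha),F)$ is a premouse and $\ult(K,F)$ is
iterable.
\item[(K4)] Let $\theta\ge\omega_1$, and let $\beta>(2^\theta)^+$ be a
cardinal of $K$. If $K$ has no measurable cardinal in $(\beta,\beta']$,
then each subset of $\beta'$ of size at most $\theta$ is contained in a
set $y\in K$ with $|y|^K\le\beta$.
\end{itemize}
Thus $o(\alpha)$ is the length of the Mitchell order on the extenders on
$\alpha$. The inequalities of theorem~\ref{main} mean the same in the
indexing of \cite{GM}.

Let $E$ have index $\nu$ in $M$. For $\xi<\nu$, the statement
$\xi\in i^E(f)(a)$ can be read off from $E$. Hence
\begin{equation}\label{sigma1}
\text{each subset of $\nu$ in $\ult(M,E)$ is $\Sigma_1$ definable over
$M\|\nu$.}
\end{equation}
Here and below, definitions may use parameters.

The hypothesis on $\lambda$ will be used in the form
\begin{equation}\label{hyp}
(\beta^\kappa)^K<\lambda\qquad\text{for all }\beta<\lambda.
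\end{equation}
If successors are computed in $K$, as in \cite{GM}, then \eqref{hyp}
follows from the GCH in $K$. It also follows if they are computed in
$V$. For if $\lambda=(\tau^+)^K$ is a cardinal, then
$\cf(\tau)=\cf(|\tau|)$, because $\square_\tau$ holds in $K$
\cite{SZ}, \cite[XIII, 4.9]{ShP}.

The next two lemmas are needed only for $\delta=\omega$.

\begin{lemma}\label{few}
Suppose that $n\ge2$, and that $o(\alpha)<\alpha^{+n}$ whenever
$\alpha_0<\alpha<\kappa$. If $\alpha_0<\alpha\le\kappa$, and $\nu$ is
closed with $(\alpha^+)^K\le\nu\le O(\alpha)$, then $K|\nu$ has fewer
than $n$ cardinals above $\alpha$. In particular
$O(\kappa)\le\kappa^{+n}$.
\end{lemma}
\begin{proof}
Otherwise the $n$th such cardinal $\beta$ indexes an extender $E$ on
$\alpha$. By \eqref{sigma1} and acceptability, $\ult(K,E)$ and $K|\nu$
have the same cardinals up to $\beta$. So $\ult(K,E)$ satisfies
$o(\alpha)=\alpha^{+n}$. This reflects to some ordinal between
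$\alpha_0$ and $\alpha$.
\end{proof}

\begin{lemma}\label{ladder}
For each limit ordinal $\eta$ there is in $K$ a nondecreasing cofinal
map $f_\eta\colon\cf^K(\eta)\to\eta$ whose proper initial segments all
belong to $K|\eta$.
\end{lemma}
\begin{proof}
Work in $K$. By induction on limit ordinals $\eta'\le\eta$ we find a
nondecreasing cofinal map $\cf(\eta')\to\eta'$ with proper initial
segments in $K|\eta$. For regular $\eta'$ take the identity. Let $\eta'$
be singular. Call a map \emph{short} if its domain is a bounded subset
of $\eta'$ and its range is a cofinal subset of $\eta'$.

We first find a short map $G$ with $G\cap(\eta'\times y)\in K|\eta$ for
all $y<\eta'$. If $K|\eta$ contains a short map, we are done. Otherwise
let $\nu\ge\eta$ be least such that a short map is definable over
$K\|\nu$. By soundness, some short map $g$ is $\Sigma_1$ definable over
a reduct of $K\|\nu$ of height at least $\eta'$. Let $g_\xi$ be the part
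of $g$ which is witnessed below level $\xi$ of the reduct. By
amenability the proper initial segments of $(g_\xi)_\xi$ belong to
$K|\nu$. So each $g_\xi$ has bounded range, by the minimality of $\nu$.

Put $G(x)=\sup\range(g_\xi)$, where $\xi$ is least such that $g_\xi(x)$
is defined. Then $G$ is short. Each $G\cap(\eta'\times y)$ is computed
from a proper initial segment of $(g_\xi)_\xi$, so it belongs to
$K|\nu$. If $\nu>\eta$ then $\eta'$ is regular in $K|\nu$, and this
bounded set belongs to $K|\eta'$ by acceptability. Thus $G$ is as
required.

Let $\varepsilon<\eta'$ be least such that $G\rest\varepsilon$ has
cofinal range. Then $\varepsilon$ is a limit ordinal, and
$G\rest x\in K|\eta$ for $x<\varepsilon$. Compose the map
$x\mapsto\sup\range(G\rest x)$ with the map given by the induction
hypothesis for $\varepsilon$.
\end{proof}

We need one result from pcf theory.

\begin{theorem}[Shelah {\cite[chapters II, VIII, IX]{Sh}}]\label{shelah}
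Let $\kappa$ be a strong limit cardinal of cofinality $\delta<\kappa$,
and let $\mu$ be a cardinal with $\kappa<\mu<2^\kappa$. If
$\delta=\omega$, assume $\mu<\kappa^{+\omega}$. Then there is an
increasing sequence $(b_i:i<\delta)$ of regular cardinals below $\kappa$
whose product has true cofinality $\mu^+$ modulo the bounded sets.
\end{theorem}

\subsection{The Covering Lemma}

Let $\theta=\max(\delta,\omega_1)$, and let $V_\chi$ be sufficiently
elementary in $V$. We consider sets $X\prec V_\chi$ of size $2^\theta$
which are closed under $\theta$-sequences and contain
$\theta\cup\{\kappa,\lambda\}$. Write $\pi\colon N\to X$ for the inverse
of the transitive collapse, and $\bk$, $\bar\lambda$, $\bK$ for the
collapses of $\kappa$, $\lambda$, $K$.

The next theorem records the basic construction in the proof of the
covering lemma \cite{MSS,Cox,MH}; see \cite[chapter~2]{SZh} for a recent
account. It asserts nothing about the uniqueness or definability of
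indiscernibles.

\begin{theorem}\label{cover}
The set $X$ can be chosen so that, in the comparison with $K$, the model
$\bK$ does not move and is an initial segment of the last model, and so
that one of the following holds.

{\rm(A)} $X\cap\kappa\subset y$ for some $y\in K$ with $|y|^K<\kappa$.

{\rm(B)} The critical points on the $K$ side are unbounded in $\bk$, and
for some $\rho<\bk$ that side drops before $\rho$ but not in
$[\rho,\bk)$. Let $C$ be the set of critical points in $[\rho,\bk)$. Let
$M_\gamma$ be the first model from which on all critical points are at
least $\gamma$, and let $i_{\gamma,\gamma'}$ be the iteration maps. Let
$e$ be $\bk$ or a limit point of $C$ of cofinality $\omega_1$. Let $h$
be the fine structural Skolem function of $M_e$ for the standard
parameter, regarded as a partial function on $[e]^{<\omega}$. Then:
\begin{enumerate}
\item[(a)] For $\gamma\in C$, the models $M_\gamma$ and $\bK$ have the
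same subsets of $\gamma$ and agree below $\nu_\gamma=O^{\bK}(\gamma)$.
The extender used at $\gamma$ has index $\nu_\gamma$, and all later
critical points exceed $\nu_\gamma$.
\item[(b)] $M_e$ and $\bK$ agree below $O^{\bK}(e)$. Each subset of
$O^{\bK}(e)$ in $\bK$ belongs to $M_e$ or, if the next extender has
critical point $e$, to the next model.
\item[(c)] $\range(i_{\gamma,e})=h``[\gamma]^{<\omega}$ whenever
$\rho\le\gamma\le e$ and $\gamma$ lies in no interval
$(\gamma',\nu_{\gamma'}]$ with $\gamma'\in C$.
\item[(d)] There is $g\in K$ such that $g(\pi(u))=\pi(h(u))$ whenever
$h(u)<e$.
\end{enumerate}
\end{theorem}

The function $g$ in (d) comes from the Skolem function of the lift of
$M_e$ by $\pi$.

In case (A), elementarity shows that each subset of $\kappa$ of size
$\delta$ lies in a set of $K$ of size less than $\kappa$. Then
$2^\kappa=\kappa^\delta=\kappa^+$, contrary to our hypothesis. So we fix
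$X$ satisfying (B). We may increase $\rho$ freely, and we take
$\rho\in C$ with $\pi(\rho)>(2^\theta)^+$. From now on $O$ and $f_\eta$
are computed in $\bK$, and $\cf$ without a superscript is the true
cofinality.

\subsection{Indiscernibles}

Fix $e$ as in theorem~\ref{cover}, and put
\begin{gather*}
M=M_e,\qquad j_\gamma=i_{\gamma,e},\qquad\zeta=O(e),\qquad
R=\bK|\zeta=M|\zeta,\\
H_\gamma=(R\cap h``[\gamma]^{<\omega})\cup\{\zeta\}.
\end{gather*}
The sets $H_\gamma$ increase continuously to $R\cup\{\zeta\}$. For
$\gamma\in C\cap e$, the \emph{target} and the \emph{order} of $\gamma$
are
\[
\alpha_\gamma=j_\gamma(\gamma),\qquad
\ord(\gamma)=j_\gamma(\nu_\gamma).
\]
Thus $\ord(\gamma)$ is the index of the image of the extender used at
$\gamma$. If that is the last extender of $M_\gamma$, we read
$\ord(\gamma)$ as the height of $M$.

For large $\gamma$ we have $e\in H_\gamma$. Then $\alpha_\gamma\le e$
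and $H_\gamma\cap\alpha_\gamma=\gamma$. Conversely, let $\gamma$ be as in
(c). Then
\begin{equation}\label{target}
\gamma<\alpha\in H_\gamma\ \text{ and }\ H_\gamma\cap\alpha=\gamma
\quad\Longrightarrow\quad\gamma\in C\ \text{ and }\ \alpha_\gamma=\alpha
\end{equation}
for $\alpha\le e$, since $\gamma$ is then the least ordinal omitted by
$j_\gamma$. In particular $D_\alpha=\{\gamma\in C\cap
e:\alpha_\gamma=\alpha\}$ contains its limit points below $\alpha$. If
$\alpha_\gamma<e$ then $O(\alpha_\gamma)<e$ by (K2), and so
$\ord(\gamma)<O(\alpha_\gamma)$ by (K1).

A \emph{sequence} is indexed by an unbounded subset of $\cf(e)$, and
\emph{almost all} means all but boundedly many. Every sequence of
members of $N$ belongs to $N$. A relation is \emph{expressible} if it is
defined over $N$ by a formula with $e$ as a parameter, one formula
serving for all $e$ of uncountable cofinality.

\begin{lemma}\label{hull}
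\begin{enumerate}
\item If $g\in\bK$ is a finitary partial operation on $R\cup\{\zeta\}$,
then $H_\gamma$ is closed under $g$ for all sufficiently large
$\gamma<e$.
\item Let $\vec\gamma$ converge to $e$, and let $y_i\in R$. Then
$y_i\in H_{\gamma_i}$ for almost all $i$ if and only if there is
$g\in\bK$ with $y_i\in g``[\gamma_i]^{<\omega}$ for almost all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the operation $g$ is coded by a subset of $\zeta$. By (b) and
\eqref{sigma1} it is $\Sigma_1$ definable over $M$, and the parameters
lie in $h``[\gamma]^{<\omega}$ for large $\gamma$. This also gives the
``if'' direction of~(2).

For the converse, apply (K2) and (K4) in $N$. They give an injection
$k\in\bK$ from a subset of $e$ into $R$ whose range contains each $y_i$.
By (1), $x_i=k^{-1}(y_i)\in H_{\gamma_i}$ for almost all $i$, say
$x_i=h(u_i)$ with $u_i\in[\gamma_i]^{<\omega}$. By (d), a function in
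$K$ takes each $\pi(u_i)$ to $\pi(x_i)$. Since $\vec u,\vec x\in N$,
elementarity gives $g\in\bK$ taking each $u_i$ to $x_i$. Now use
$k\circ g$.
\end{proof}

We write $\cH(\vec\gamma)$ for the set of sequences $\vec y$ as in~(2),
whose domains may be unbounded subsets of that of $\vec\gamma$. By the
lemma, membership in $\cH(\vec\gamma)$ is expressible.

\section{Definability of Indiscernible Sequences}

If $\delta=\omega$, we assume from now on that the second alternative of
clause~(3) fails. We fix $n\ge2$ such that $o(\alpha)<\alpha^{+n}$ for
all large $\alpha<\kappa$.

\begin{lemma}\label{assign}
Let $\vec\gamma$ be a sequence from $C$ converging to $e$. For sequences
of ordinals $x_i\le\nu_{\gamma_i}$ and $y_i<\zeta$, the relation
``$y_i=j_{\gamma_i}(x_i)$ for almost all $i$'' between $\vec\gamma$,
$\vec x$ and $\vec y$ is expressible.
\end{lemma}
\begin{proof}
Write $j(\vec x)$ for $(j_{\gamma_i}(x_i))_i$, and identify sequences
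which agree almost everywhere. Each member of $\cH=\cH(\vec\gamma)$ is
$j$ of a unique sequence.

\emph{Suppose $\cf(e)>\omega$.} For unbounded $I$, the sequences of
ordinals on $I$ are well founded under eventual strict domination. Let
$\|\vec x\|_I$ be the rank of $\vec x\rest I$. For $\vec y\in\cH$, let
$\|\vec y\|_I^{\cH}$ be the rank of $\vec y\rest I$ among the sequences
of ordinals in $\cH$. The model $N$ computes both ranks correctly.

If $\vec y=j(\vec x)$, then $j$ is an isomorphism between the two sets of
predecessors. So $\|\vec x\|_I=\|\vec y\|_I^{\cH}$ for all $I$. Moreover
the ranks $\|\vec x\|_I$ determine $\vec x$, since of two distinct
sequences one dominates the other on some unbounded $I$. Hence
$\vec y=j(\vec x)$ if and only if $\vec y\in\cH$ and
$\|\vec x\|_I=\|\vec y\|_I^{\cH}$ for all unbounded $I$.

\emph{Suppose $\cf(e)=\omega$.} We use extensionality in place of rank.
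Define relations $J_k$ in $N$ as follows. Let $J_0(\vec x,\vec y)$ say
that $x_i=y_i<\gamma_i$ for almost all $i$. Let $J_{k+1}(\vec x,\vec y)$
say that there are sequences $\vec u$ and $\vec w\in\cH$ such that
\begin{itemize}
\item $u_i$ and $w_i$ are sets of ordinals which code well orderings of
types $x_i$ and $y_i$, by G\"odel pairing; and
\item for each infinite $I$, every member of $\prod_Iu_i$ is
$J_k$-related to a member of $\cH\cap\prod_Iw_i$, and conversely.
\end{itemize}
By induction, $J_k(\vec x,\vec y)$ implies $\vec y=j(\vec x)$. Indeed,
the second condition forces $\vec w=j(\vec u)$, since otherwise we could
choose a point of the symmetric difference of $u_i$ and
$j_{\gamma_i}^{-1}(w_i)$ for infinitely many $i$.

Conversely, let $\vec y=j(\vec x)$, and put
$\nu_i'=\min(\ord(\gamma_i),\zeta)$. Then
$\nu_i'\le O(\alpha_{\gamma_i})$. We claim that $J_k(\vec x,\vec y)$
holds if each $y_i$ is less than $\nu'_i$ and has cardinality less than
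$\alpha_{\gamma_i}^{+k}$ in $\bK|\nu_i'$. For $k=0$ this is because
$H_\gamma\cap\alpha_\gamma=\gamma$. For $k+1$, let $w_i$ be the least set
in $\bK|\nu_i'$ which codes a well ordering of type $y_i$ on the
cardinality of $y_i$ there. Then $\vec w\in\cH$ by lemma~\ref{hull}(1).
The set $u_i=j_{\gamma_i}^{-1}(w_i)$ lies in
$M_{\gamma_i}|\nu_{\gamma_i}\subset\bK$, so $\vec u\in N$. The induction
hypothesis applies to the members of the sets $w_i$, and the claim
follows.

By lemma~\ref{few}, $J_n(\vec x,\vec y)$ holds whenever $y_i<\nu_i'$ for
all $i$. In general $y_i\le\nu_i'$, and the natural orderings of $x_i$
and $y_i$ witness $J_{n+1}(\vec x,\vec y)$. So $J_{n+1}$ is the required
formula.
\end{proof}

\begin{lemma}\label{order}
$\ord(\gamma)<O(\alpha_\gamma)$ for all sufficiently large
$\gamma\in C\cap e$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence $\vec\gamma$ from $D_e$, converging to
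$e$, with $\ord(\gamma_i)\ge\zeta$. In particular $e$ is regular in $M$.

We first check that $M$ and $\bK$ have the same subsets of $e$. If not,
then $M$ contains a list $(g_\xi:\xi<e)$ of all functions
$[e]^{<\omega}\to e$ in $\bK$. Define $g^*\colon e\to e$ in $M$ by
\[
g^*(\xi)=\sup\{g_{\xi'}(u)+1:\xi'\le\xi,\ u\in[\xi+1]^{<\omega}\}.
\]
Then $g^*(\gamma_i)\in H_{\gamma_i+1}$ for almost all $i$, which
contradicts lemma~\ref{hull}(2).

It follows by (K1) that $M$ has a total extender $F$ on $e$ with index
$\zeta$. This is the next extender used in the comparison. For almost all
$i$, it is the image of the extender $F_i$ of $M_{\gamma_i}$ with some
index $\zeta_i\le\nu_{\gamma_i}$. Let $a\in[\zeta]^{<\omega}$, let
$A\subset[e]^{|a|}$ be in $\bK$, and put $a_i=j_{\gamma_i}^{-1}(a)$. For
almost all $i$,
\[
A\in F_a\iff
\begin{cases}
a_i\in A&\text{if }\zeta_i=\nu_{\gamma_i},\\
A\cap[\gamma_i]^{|a|}\in(F_i)_{a_i}&\text{if }\zeta_i<\nu_{\gamma_i}.
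\end{cases}
\]
In the second case $F_i$ is on the sequence of $\bK$. The sequence
$(\zeta_i)_i$ is in $N$, and $(a_i)_i$ is defined from $a$ in $N$ by
lemma~\ref{assign}. Hence $F\in N$.

To contradict (K3) in $N$, it remains to see that $\ult(\bK,F)$ is
iterable. Let $k\colon M\to M'$ be the ultrapower by $F$. The shift lemma
embeds $M'$ into $\ult(M',k(F))$ by a map which agrees with $k$ on
subsets of $e$. Copy the rest of the comparison by this map. All its
critical points exceed $\zeta$, so we obtain an embedding $k'$ of $\bK$
into a mouse which still agrees with $k$ on subsets of $e$. Then
$[a,f]\mapsto k'(f)(a)$ embeds $\ult(\bK,F)$ into that mouse. Iterability
is tested on countable substructures, so it holds in $N$ as well.
\end{proof}

For a target $\alpha\le e$, let $\ell(\alpha,y,\gamma)$ be the least
$\gamma'>\gamma$ in $D_\alpha$ with $\ord(\gamma')\ge y$, if there is
one.

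\begin{cor}\label{next}
For sequences $\vec\gamma$ converging to $e$ and targets $\alpha_i\le e$,
the relation ``$c_i=\ell(\alpha_i,y_i,\gamma_i)$ for almost all $i$'' is
expressible.
\end{cor}
\begin{proof}
For large $c<\alpha$, we have $c\in D_\alpha$ if and only if
$\alpha\in H_c$ and $H_c\cap\alpha=c$. This follows from \eqref{target}
once we exclude $\gamma'<c\le\nu_{\gamma'}$ with $\gamma'\in C$. But in
that case $\nu_{\gamma'}=O(\gamma')\in H_c$ by lemma~\ref{hull}(1), while
$c\le\nu_{\gamma'}<\alpha$ by (K2).

So ``$c_i\in D_{\alpha_i}$ for almost all $i$'' can be stated in terms
of $\cH(\vec c)$. For such $\vec c$, the sequence
$\ord(c_i)=j_{c_i}(O(c_i))$ is expressible by lemmas~\ref{assign}
and~\ref{order}. Hence we can express that $c_i>\gamma_i$,
$c_i\in D_{\alpha_i}$ and $\ord(c_i)\ge y_i$ almost everywhere. Finally,
add that no sequence which is smaller on an unbounded set has these
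properties on that set.
\end{proof}

From now on the notation refers to $\bk$, and we put a superscript $e$
on notions computed at some $e<\bk$.

\begin{cor}\label{limit}
Let $e<\alpha$ be a limit point of $D_\alpha$ of cofinality $\omega_1$.
Then $e\in D_\alpha$ and $D_\alpha\cap e=D^e_e$. For all large $\gamma$
in this set, $\ord(\gamma)=j_e(\ord^e(\gamma))<\ord(e)$.
\end{cor}
\begin{proof}
We have $e\in D_\alpha$ by \eqref{target}, and
$j_\gamma=j_e\circ i_{\gamma,e}$. Lemma~\ref{order} at $e$ gives
$\ord^e(\gamma)<O(e)=\nu_e$. Now apply $j_e$.
\end{proof}

\section{Applications}

All three clauses of theorem~\ref{main} come from one estimate.

\begin{prop}\label{bound}
Suppose that $\bk\le\beta\le\zeta$, and that $\ord(\gamma)<\beta$ for
all large $\gamma\in C$. Then $N$ satisfies $2^{\bk}\le\mu$, where
$\mu=\max(\bk^+,|{}^{\bk}\beta\cap\bK|)$ as computed in $N$.
\end{prop}

\begin{proof}[Proof of clauses (2) and (3), assuming the proposition]
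By lemma~\ref{order} we can take $\beta=\zeta$. By elementarity,
$2^\kappa\le\max(\kappa^+,(O(\kappa)^\kappa)^K)$. If
$o(\kappa)<\lambda$ then $O(\kappa)<\lambda$, and \eqref{hyp} gives
$2^\kappa<\lambda$.
\end{proof}

We prove the proposition for $\delta>\omega$ in subsection~3.1 and for
$\delta=\omega$ in subsection~3.2. Clause~(1) is deduced in
subsection~3.3.

\subsection{The descent, and uncountable cofinality}

Suppose that $2^{\bk}>\mu$ in $N$. Call a sequence $\vec b$ of regular
cardinals of $\bK$ below $\bk$ \emph{large} if $N$ satisfies that, for
every unbounded $I$, the product $\prod_Ib_i$ has cofinality greater
than $\mu$ modulo the bounded sets. Theorem~\ref{shelah}, applied in
$N$, gives a large sequence with true cofinality $\mu^+$. When
$\delta=\omega$, its extra hypothesis holds by lemma~\ref{few}. We shall
show how to pass from any large sequence to a smaller one.

Increase $\rho$ so that $\ord(\gamma)<\min(\beta,O(\alpha_\gamma))$ for
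all $\gamma\in C$, and so that $\bk,\beta\in H_\rho$. By
lemma~\ref{hull}(1) we can also arrange that each $H_\gamma$ with
$\gamma\ge\rho$ is closed under $O$, under $\cf^{\bK}$, and under the
finitely many operations defined below from the maps $f_\eta$. We take
$f_\eta$ to be the least map in $\bK$ satisfying lemma~\ref{ladder}.

Call $b$ \emph{relevant} if $\rho<b<\bk$, $b$ is regular in $\bK$, and
$\cf(b)>\theta$. In a large sequence the cofinalities $\cf^N(b_i)$
converge to $\bk$, since $\bk$ is a strong limit cardinal of $N$. As $N$
is closed under $\theta$-sequences, almost all $b_i$ are relevant. A
relevant $b$ has one of three types.
\begin{description}
\item[Type 0.] $H_\gamma\cap b$ is cofinal in $b$ for some $\gamma<b$.
\item[Type 1.] $b$ is not of type 0, and $C\cap b$ is cofinal in $b$.
\item[Type 2.] $b$ is not of type 0, and $C\cap b$ is bounded in $b$.
\end{description}

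\begin{lemma}\label{S}
If $b$ has type 1 or 2, then there are $\gamma\in C\cap b$ and
$\eta\in H_\gamma$, with $\eta\le\beta$, such that the map
\[
S_b(y)=
\begin{cases}
\ell(\alpha_\gamma,y,\gamma)&\text{if $b$ has type 1,}\\
j_\gamma^{-1}(y)&\text{if $b$ has type 2}
\end{cases}
\]
is nondecreasing and cofinal from $H_\gamma\cap\eta$ to $b$. For type~1,
$\gamma$ can be taken arbitrarily large below $b$. For type~2,
$\gamma=\max(C\cap b)$ and $b\le\nu_\gamma$.
\end{lemma}
\begin{proof}
Let $b$ have type 2. If the ordinals $\nu_\gamma$ for $\gamma\in C\cap b$
were bounded below $b$, then by (c) we would have $b\subset H_{\gamma'}$
for some $\gamma'<b$. So $\gamma=\max(C\cap b)$ exists and
$b\le\nu_\gamma$. Take $\eta=j_\gamma(b)$.

Let $b$ have type 1, and let $\alpha$ be the least ordinal $\ge b$ in
$H_b$. Each $H_\gamma\cap b$ with $\gamma<b$ is bounded in $b$. So on a
club in $b$ we have $H_\gamma\cap\alpha=\gamma$ and
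$\alpha\in H_\gamma$. By \eqref{target}, the set $D=D_\alpha\cap b$ is
club in $b$.

Let $\eta$ be the least ordinal in $H_b$ such that $\ord(\gamma)<\eta$
for all large $\gamma\in D$. Then $\eta\le\beta$. Discard an initial
segment of $D$ so that $\eta\in H_\gamma$ and $\ord(\gamma)<\eta$ for
all $\gamma\in D$. By the minimality of $\eta$, each $\gamma\in D$ gives
a nondecreasing map $y\mapsto\ell(\alpha,y,\gamma)$ from
$H_\gamma\cap\eta$ into $b$.

Suppose that this map is bounded in $b$ for all large $\gamma\in D$.
Choose an increasing sequence $(\gamma_\iota:\iota<\omega_1)$ from $D$
such that $\gamma_{\iota+1}$ exceeds the bound for $\gamma_\iota$. Its
supremum $e$ belongs to $D$. Now $\ord(e)\in H_e\cap\eta$, so
$\ord(e)\in H_{\gamma_\iota}\cap\eta$ for all large $\iota$. For each
such $\iota$, some member of $D$ between $\gamma_\iota$ and
$\gamma_{\iota+1}$ has order at least $\ord(e)$. This contradicts
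corollary~\ref{limit}.
\end{proof}

Fix such ordinals $\gamma=\gamma(b)$ and $\eta=\eta(b)$, in such a way
that $\gamma(b)$ tends to $\bk$ with $b$. This is possible because
$\cf(b)>\delta$. By lemma~\ref{assign} and corollary~\ref{next}, for each
sequence $\vec b$ converging to $\bk$ the map
$\vec y\mapsto(S_{b_i}(y_i))_i$ is definable in $N$ modulo bounded sets.
The parameters are the sequences of types and of the ordinals
$\gamma(b_i)$, $\alpha_{\gamma(b_i)}$ and $\eta(b_i)$.

Since $S_b$ is cofinal, $\eta$ is a limit ordinal. Let
$\tau=\cf^{\bK}(\eta)$. Call $b$ \emph{reducible} if it has type 1 or 2
and $\tau\le\alpha_\gamma$. In that case put
\[
\sigma(b)=H_\gamma\cap\tau=\min(\tau,\gamma),\qquad
T_b(x)=S_b(f_\eta(x))\quad\text{for }x<\sigma(b).
\]
Then $\sigma(b)<b$, and $\sigma(b)$ is regular in $\bK$. The set
$H_\gamma$ is closed under $f_\eta$ and under
$y\mapsto\min\{x:f_\eta(x)\ge y\}$. Hence $T_b\colon\sigma(b)\to b$ is
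nondecreasing and cofinal. In particular $\cf(\sigma(b))=\cf(b)$. The maps
$T_b$ are definable on sequences just as the maps $S_b$ are.

\begin{lemma}\label{descent}
If $\vec b$ is large, then almost all $b_i$ are reducible and
$(\sigma(b_i))_i$ is large.
\end{lemma}
\begin{proof}
Suppose that $b_i$ has type 0 for all $i$ in an unbounded set $I$. Choose
witnesses $\gamma_i<b_i$ converging to $\bk$. By lemma~\ref{hull}(2),
each member of $\prod_Ib_i$ is eventually dominated by
$\sup(b_i\cap g``[\gamma_i]^{<\omega})$ for some
$g\colon[\bk]^{<\omega}\to\bk$ in $\bK$. These suprema are less than
$b_i$ by regularity. So $N$ has a cofinal family of size at most $\mu$, a
contradiction.

Suppose next that, for all $i$ in an unbounded set $I$, the ordinal $b_i$
has type 1 or 2 but is not reducible. Write $\gamma_i$, $\alpha_i$ and
$\eta_i$ for its parameters. For $g\colon[\bk]^{<\omega}\to\beta$ in
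$\bK$, put
\[
y^g_i=\sup(\eta_i\cap g``[\alpha_i]^{<\omega}).
\]
Then $y_i^g<\eta_i$, since $\cf^{\bK}(\eta_i)>\alpha_i$. By
lemma~\ref{hull}(1), $y_i^g\in H_{\gamma_i}$ for almost all $i$. By
lemma~\ref{hull}(2), each member of $\prod_I(H_{\gamma_i}\cap\eta_i)$ is
eventually at most some $\vec y^{\,g}$. So the sequences
$(S_{b_i}(y_i^g))_i$ give a cofinal family in $N$ of size at most $\mu$,
again a contradiction.

Finally, the maps $T_{b_i}$ carry any cofinal family in
$\prod_I\sigma(b_i)$ to a cofinal family in $\prod_Ib_i$, and they do so
definably in $N$. Hence $(\sigma(b_i))_i$ is large.
\end{proof}

\begin{proof}[Proof of proposition~\ref{bound} for $\delta>\omega$]
Let $\vec b$ be large. By lemma~\ref{descent}, for each $k<\omega$ the
ordinal $\sigma^k(b_i)$ is defined for almost all $i$. Since
$\delta>\omega$, one $i$ works for all $k$. Then
$b_i>\sigma(b_i)>\sigma^2(b_i)>\cdots$, which is impossible.
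\end{proof}

\subsection{Countable cofinality}

Now let $\delta=\omega$. Fix an increasing sequence $(b_m:m<\omega)$ of
relevant ordinals whose product has true cofinality $\mu^+$ in $N$. Let
$B$ be the closure of $\{b_m:m<\omega\}$ under $\sigma$. This set is
countable, and its members have cofinality greater than $\omega_1$.

\begin{claim}
The members of $B$ which are not reducible are bounded in $\bk$.
\end{claim}
\begin{proof}
Otherwise choose such members $x_k$ converging to $\bk$, where the finite
chain $b_{m_k},\sigma(b_{m_k}),\dots$ ends at $x_k$ and
$b_{m_k}<x_{k+1}$. Composing the maps $T_b$ along each chain gives a
nondecreasing cofinal map $\prod_kx_k\to\prod_kb_{m_k}$. The union of the
chains is a single $\omega$-sequence converging to $\bk$. So this map is
definable in $N$ modulo finite sets: we ask for a function on that union
which satisfies $c(b)=T_b(c(\sigma(b)))$ at almost all reducible $b$.
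Hence $(x_k)_k$ is large, contrary to lemma~\ref{descent}.
\end{proof}

A \emph{thread} is a function $c\in\prod_{b\in B}b$ such that
\begin{equation}\label{thread}
c(b)=T_b(c(\sigma(b)))
\end{equation}
for all sufficiently large $b\in B$. The set of threads belongs to $N$,
since it is enough to test \eqref{thread} along $\omega$-sequences
converging to $\bk$.

A thread is \emph{exact} if \eqref{thread} holds for all reducible
$b\in B$. Its values at the other members of $B$ can be chosen freely.
These members have uncountable cofinality, so every function in
$\prod_{b\in B}b$ is dominated everywhere by an exact thread. Also, since
the maps $T_b$ are nondecreasing, two threads with $c(b_m)<c'(b_m)$ for
almost all $m$ satisfy $c(b)<c'(b)$ for all large $b\in B$.

By recursion on $\iota<\omega_1$ we choose exact threads $d_\iota$, and
families $(c_{\iota,\xi}:\xi<(\bk^+)^N)\in N$ of distinct threads, with
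the following properties.
\begin{enumerate}
\item[(i)] For each $b\in B$, the sequence $d_\iota(b)$ is strictly
increasing.
\item[(ii)] For each $\xi$, we have
$d_\iota(b)<c_{\iota,\xi}(b)<d_{\iota+1}(b)$ for all large $b\in B$.
\item[(iii)] If $b\in B$ is reducible and $f=f_{\eta(b)}$, then
$f\rest d_\iota(\sigma(b))\in\bK|f(d_{\iota+1}(\sigma(b)))$.
\end{enumerate}
We can arrange (ii) because, in $N$, the threads are cofinal in a product
of true cofinality $\mu^+>\bk^+$. For (iii), let $x<\sigma(b)$. By
lemma~\ref{ladder} there is a least $x'$ with $f\rest x\in\bK|f(x')$, and
$x'<\sigma(b)$ by the closure of $H_{\gamma(b)}$. The whole construction
belongs to $N$, since $N$ is closed under $\omega_1$-sequences.

Put $d(b)=\sup_\iota d_\iota(b)$. If $b$ is reducible of type~1 and
$\alpha=\alpha_{\gamma(b)}$, then each $d_\iota(b)$ is in $D_\alpha$. So
corollary~\ref{limit} applies at $d(b)$. For reducible $b\in B$ and
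$x<d(\sigma(b))$, define
\[
\varphi_b(x)=
\begin{cases}
j_{d(b)}^{-1}(f_{\eta(b)}(x))&\text{if $b$ has type 1,}\\
j_{\gamma(b)}^{-1}(f_{\eta(b)}(x))=T_b(x)&\text{if $b$ has type 2.}
\end{cases}
\]

\begin{claim}
Each $\varphi_b$ belongs to $N$.
\end{claim}
\begin{proof}
Let $f=f_{\eta(b)}$ and $x_\iota=d_\iota(\sigma(b))$. It suffices to show
that each $\varphi_b\rest x_\iota$ is in $\bK$. This function is the
preimage of $f\rest x_\iota\in H_{\gamma(b)}$ under the relevant
embedding.

For type~2 we have $f\rest x_\iota\in M|\eta(b)$. So its preimage lies in
$M_{\gamma(b)}|b=\bK|b$.

For type~1 let $e=d(b)$. The definition of $T_b$ and
corollary~\ref{limit} give $f(x_\iota)\le\ord(d_\iota(b))<\ord(e)$ for
all large $\iota$. By (iii), $f\rest x_\iota\in M|\ord(e)$ for every
$\iota$. So its preimage lies in $M_e|\nu_e=\bK|\nu_e$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{bound} for $\delta=\omega$]
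Fix $\xi$. Since $\cf(\bk)=\omega$, there are $t<\bk$ and an uncountable
set $Z\subset\omega_1$ such that every $b\in B$ above $t$ is reducible,
and $c_{\iota,\xi}$ satisfies \eqref{thread} and (ii) at $b$ for all
$\iota\in Z$. For such $b$ and $\iota$ we have
$c_{\iota,\xi}(\sigma(b))<d(\sigma(b))$, because $T_b$ is nondecreasing.
Moreover
\begin{equation}\label{local}
c_{\iota,\xi}(b)=
\begin{cases}
\ell^{\,d(b)}\bigl(d(b),\ \varphi_b(c_{\iota,\xi}(\sigma(b))),\
d_\iota(b)\bigr)&\text{for type 1,}\\
\varphi_b(c_{\iota,\xi}(\sigma(b)))&\text{for type 2.}
\end{cases}
\end{equation}
For type~2 this is \eqref{thread}. For type~1, equation \eqref{thread}
says that $c_{\iota,\xi}(b)$ is the least point above $\gamma(b)$ with a
given target and at least a given order. It lies between $d_\iota(b)$
and $d(b)$, so it is also the least such point above $d_\iota(b)$.
Pulling back by $j_{d(b)}$ gives \eqref{local}.

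Let $P(\xi,Z,t)$ say that, for each $b\in B$ above $t$, equation
\eqref{local} holds for all but countably many $\iota\in Z$. This
relation is definable in $N$. For type~2 we use the last claim, and for
type~1 we also use corollary~\ref{next} at the points $d(b)$, which have
cofinality $\omega_1$. We have shown that for each $\xi$ there are $t$
and an uncountable $Z$ with $P(\xi,Z,t)$.

Now count in $N$. Since $\bk$ is a strong limit cardinal there, only
$\bk$ triples have the form
\[
\bigl(Z,\ t,\ (c_{\iota,\xi}\rest(t+1):\iota\in Z)\bigr).
\]
So there are $\xi\ne\xi'$ which satisfy $P$ with the same triple. By
induction on $b\in B$, using \eqref{local} and $\sigma(b)<b$, we get
$c_{\iota,\xi}(b)=c_{\iota,\xi'}(b)$ for all but countably many
$\iota\in Z$. As $B$ is countable, $c_{\iota,\xi}=c_{\iota,\xi'}$ for
some $\iota$. But these threads were chosen distinct.
\end{proof}

\subsection{The additional $\delta$ extenders}

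\begin{proof}[Proof of clause (1)]
If $\cf(\lambda)=\delta$ then $2^\kappa>\lambda$ by K\"onig's theorem.
Outside the excepted case, clause~(2) then applies to $\lambda^{++}$. So
assume that $\cf(\lambda)\ne\delta$. Then $\cf(\bar\lambda)\ne\delta$ as
well, since $N$ is closed under $\delta$-sequences.

By clause~(2), $\bar\lambda\le\zeta$. Let $D=D_{\bk}$. For each $y$ with
$\bk\le y<\bar\lambda$, unboundedly many $\gamma\in C$ have order at
least $y$, since otherwise proposition~\ref{bound} and \eqref{hyp} would
give $2^\kappa<\lambda$. All large such $\gamma$ belong to $D$. So for
each $\gamma<\bk$ the nondecreasing map $y\mapsto\ell(\bk,y,\gamma)$ is
defined on all of $\bar\lambda$. It is bounded in $\bk$, because
$\cf(\bar\lambda)\ne\cf(\bk)$.

Since $\delta>\omega_1$, there are arbitrarily large $e<\bk$ of
cofinality $\omega_1$ which are closed under taking these bounds. By
corollary~\ref{limit}, each such $e$ is in $D$ and has order at least
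$\bar\lambda$.

Let $\lambda_\xi$ be the $\xi$th closed ordinal $\ge\bar\lambda$, and put
$A_\xi=\{\gamma\in D:\ord(\gamma)\ge\lambda_\xi\}$. We have shown that
$A_0$ is unbounded in $\bk$. Suppose that $0<\xi<\delta$ and that
$A_{\xi'}$ is unbounded for all $\xi'<\xi$. These sets have arbitrarily
large common limit points of cofinality $\omega_1$, and by
corollary~\ref{limit} those points belong to $A_\xi$. Thus every $A_\xi$
is unbounded.

By lemma~\ref{order}, $\lambda_\xi<\zeta$ for all $\xi<\delta$. Hence
$\bK$ satisfies $o(\bk)\ge\bar\lambda+\delta$, and so
$o(\kappa)\ge\lambda+\delta$.
\end{proof}

\section{Open Problems}

In subsection~3.3 we used $\cf(\lambda)\ne\delta$ to find bounded
intervals of indiscernibles whose orders are cofinal in $\bar\lambda$.
When $\cf(\lambda)=\delta$, the orders could instead converge to
$\bar\lambda$ from below.

\begin{quest}
Let $\delta>\omega_1$. Can a strong limit cardinal $\kappa>\delta$ of
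cofinality $\delta$ satisfy $2^\kappa>\kappa^{+\delta}$ while
$o(\kappa)=\kappa^{+\delta}$ in $K$?
\end{quest}

We expect that it can, by an extender based Magidor forcing with
$\delta$ extenders whose lengths converge to $\kappa^{+\delta}$. The
analogue for $\delta=\omega$ is noted in \cite{GM}. A positive answer
would show that the exception in clause~(1) is necessary. We have not
proved this, and the forcing of \cite{Mer} does not apply as stated,
since it requires the first extender to move $\kappa$ at least as far as
the intended value of $2^\kappa$.

\end{document}
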